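\documentclass{amsart}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{definition}[lem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}^3}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DT}{\mathsf{Q}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\rph}{R\mathcal{H}om_{\pi}}
\newcommand{\extpi}[1]{\mathcal{E}xt_\pi^{#1}}
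\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\M}{M}

\title[A Poincar\'e--Hopf formula for Quot schemes of points]{A Poincar\'e--Hopf formula for Quot schemes of points on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mizyuk's theorem, conjectured by Ricolfi, which computes the virtual invariants of the Quot schemes of points of a rank $r$ vector bundle on a smooth projective $3$-fold $Y$. Local sections of $T_Y\otimes\omega_Y$ induce cosections of the obstruction sheaf. Patching them by a partition of unity localizes the invariants at finitely many points of $Y$, where they reduce to a signed count of plane partitions. The proof uses no degeneration, cobordism or vertex formula, and it does not assume the rank one case.
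\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hilbert schemes of points of a smooth complex projective $3$-fold $Y$ carry virtual classes of dimension zero \cite{thomas}. Their degrees were predicted in \cite{mnop} and determined in \cite{bf08,li,lp}:
\begin{equation}\label{rankone}
\sum_{n\geq0}q^n\deg[\Hilb^n_Y]^{\vir}=\M(-q)^{\int_Yc_3(T_Y\otimes\omega_Y)}.
\end{equation}
Here $\M(q)=\prod_{m\geq1}(1-q^m)^{-m}$ is MacMahon's generating series of plane partitions.

Now let $F$ be a locally free sheaf of rank $r$ on $Y$. The points of $\Quot_Y(F,n)$ are the exact sequences $0\to S\to F\to Q\to0$ with $Q$ of length $n$. Mizyuk \cite{mizyuk} extended \eqref{rankone} to these schemes in two theorems. The first provides the virtual class.

\begin{theor}[Theorem~\ref{apot}]\label{theor1}
There is a canonical almost perfect obstruction theory on $\Quot_Y(F,n)$, with virtual dimension zero and obstruction spaces $\Ext^3(Q,S)$.
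\end{theor}

The second evaluates the series
$$\DT_{Y,F}(q)\coloneqq\sum_{n\geq0}q^n\deg[\Quot_Y(F,n)]^{\vir}$$
and settles \cite[Conjecture 3.5]{ricolfi}.

\begin{theor}[Theorem~\ref{main}]\label{theor2}
For every smooth projective $3$-fold $Y$ and every locally free sheaf $F$ of rank $r$ on $Y$,
$$\DT_{Y,F}(q)=\M((-1)^rq)^{r\int_Yc_3(T_Y\otimes\omega_Y)}.$$
\end{theor}

The purpose of this paper is to prove Theorem~\ref{theor2} directly, by reading $\int_Yc_3(T_Y\otimes\omega_Y)$ as a number of zeros. For completeness we also prove Theorem~\ref{theor1}, by a condensed form of Mizyuk's construction.

The idea is as follows. The obstruction space is dual to $\Hom(S,Q\otimes\omega_Y)$. Differentiating sections of $S$ along a local section $\xi$ of $T_Y\otimes\omega_Y$ gives an element of this dual, and hence a local cosection of the obstruction sheaf. This cosection can vanish only at quotients supported on the zeros of $\xi$. There may be no global $\xi$. However, a cosection vanishes on the obstruction cone, and this property survives patching by a partition of unity on the Quot scheme. We let one smooth section of $(T_Y\otimes\omega_Y)^\vee$ guide the patching. Then $\DT_{Y,F}(q)$ becomes a product over the zeros of that section, and each factor is $\M((-1)^rq)^{\pm r}$.

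\subsection{Related work}
Ricolfi \cite{ricolfi} proved Theorem~\ref{theor2} for simple rigid bundles on Calabi--Yau $3$-folds, and Fasola--Monavari--Ricolfi \cite{fmr} proved it for equivariant exceptional bundles on toric $3$-folds. The general proof in \cite{mizyuk} first reduces the toric case to the vertex formula of \cite{fmr}. For this it develops equivariant versions of the Jouanolou trick, Siebert's formula and virtual localization. It then proves a degeneration formula and applies the cobordism theory of bundles \cite{leep}. We need none of these steps.

In rank one, the known proofs of \eqref{rankone} for all $Y$ include Li's homotopy argument \cite{li}, the cobordism argument of Levine--Pandharipande \cite{lp}, and Behrend's recent argument with the Pardon algebra of zero-cycles \cite{behrend}. Each establishes a universality statement and then takes as input a toric computation going back to \cite{mnop}. The virtual class of Theorem~\ref{theor1} agrees with that of \cite{thomas} when $r=1$ \cite[Section 4]{mizyuk}, so our argument also reproves \eqref{rankone}.

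Several of our ingredients are borrowed. The vanishing of cosections on the cone is due to Kiem and Li \cite{kl}, as is the topological form of cosection localization. Vector fields serve as cosections of symmetric obstruction theories in \cite{jt,kt}, for example. Li \cite{li} already uses the locality of the cone on $Y$ and intersects it with smooth sections. The sign in Proposition~\ref{sign} is the one found by Behrend--Fantechi \cite{bf08} for the Behrend function. Lemmas~\ref{zeros} and~\ref{monomial} are essentially known \cite{mnop,bf08,br,sign}, and we include short proofs. The step we have not found in the literature is the patching in Proposition~\ref{adapted}, together with the product formula that it yields.

\subsection{Plan of the paper}
Section~\ref{s2} collects general facts on obstruction theories. Section~\ref{s3} proves Theorem~\ref{theor1} and shows that the obstruction cone is local on $Y$. Section~\ref{s4} constructs the cosections and their indices. Section~\ref{s5} evaluates the index on $\aff$, and Section~\ref{s6} proves Theorem~\ref{theor2}. Two elementary lemmas are proved in the appendix.

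\subsection{Conventions and notations}
Schemes are quasi-projective over $\CC$, and points are closed points. The words ``open'', ``compact'' and ``continuous'' refer to the classical topology unless we say ``Zariski'' or ``affine''. The fibre of a coherent sheaf $\mathcal G$ at $x$ is $\mathcal G(x)$. We put
$$X_n\coloneqq\Quot_Y(F,n),\qquad X^0_n\coloneqq\Quot_{\p^3}(\oo^r,n),\qquad N\coloneqq T_Y\otimes\omega_Y.$$
For a subset $U\subset Y$, let $X_n(U)$ be the set of quotients supported in $U$, and similarly for $X_n^0$. It is the preimage of $\operatorname{Sym}^nU$ under the Quot-to-Chow morphism. So it is open if $U$ is open, and compact if $U$ is compact. The universal sequence on $Y\times X_n$ is $0\to\sss\to F\to\qq\to0$. We omit pullbacks from $Y$, write $\pi$ for the projection to $X_n$, and put $\rph=R\pi_*R\mathcal{H}om$.

\section{Background material}\label{s2}

\subsection{Obstruction theories and their cones}
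A perfect obstruction theory on $X$ is a morphism $E^\bullet\to\LL_X$ from a perfect complex of amplitude $[-1,0]$ to the truncated cotangent complex, bijective on $h^0$ and surjective on $h^{-1}$ \cite{bf97}. Its obstruction sheaf is $h^1(E_\bullet)$, where $E_\bullet=(E^\bullet)^\vee$.

An \emph{almost perfect obstruction theory}, or APOT, consists of perfect obstruction theories on the charts of an \'etale cover, a coherent sheaf $\Ob$ on $X$, and identifications of the local obstruction sheaves with $\Ob$. Locally on overlaps, the obstruction theories must be isomorphic over $\LL_X$ by isomorphisms inducing the identity of $\Ob$ \cite[Definition 3.1]{ks}.

Fix an APOT of virtual dimension zero. A \emph{presentation} is a surjection $V\to\Ob$ from an algebraic vector bundle. Locally it lifts to a smooth morphism $V\to h^1/h^0(E_\bullet)$. The pullbacks of the intrinsic normal cone glue to a cycle $C_V$ on $V$, of pure dimension $\rk V$. Its support $|C_V|$ is the preimage of a subset of $\coprod_x\Ob(x)$ that does not depend on $V$. We use the following facts from \cite[Sections 2 and 3]{cl} and \cite[Section 5]{bf97}.

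\begin{enumerate}
\item[(C1)] If $X$ is projective, its virtual class is $[X]^{\vir}=0_V^![C_V]$.
\item[(C2)] The cycles $C_V$ are compatible with \'etale pullback, with products, and with pullback along surjections $V'\to V$.
\item[(C3)] Suppose that two APOTs on $X$ have the same sheaf $\Ob$ and assign the same obstruction class to every lifting problem along a small extension of Artin local rings. Then they have the same cycles $C_V$.
\end{enumerate}

A \emph{cosection} is a homomorphism $\Ob\to\oo$ over a Zariski open set. We view it as a fibrewise linear function on $V$.

\begin{lem}[{Kiem--Li \cite[Section 4]{kl}}]\label{reduction}
Every cosection $\sigma$ vanishes on $|C_V|$.
\end{lem}

\begin{proof}
Use the local model of Lemma~\ref{model}, with the trivial torus. Thus $X$ is the zero scheme of $f\colon M\to\OO$, with ideal $J$, and the cone is $C_{X/M}\subset X\times\OO$. Extend $\sigma$ to $\tilde\sigma\colon M\to\OO^\vee$. Then $\tilde\sigma\cdot df\in J\Omega_M$. Let $c\neq0$ be a vector of the cone over $x$. Take an arc through $[c]$ in the blow-up of $M$ along $X$, not contained in the exceptional divisor. After rescaling $c$, its image $\gamma$ in $M$ satisfies $f(\gamma(t))=ct^k+O(t^{k+1})$ with $k\geq1$. The series $\tilde\sigma(\gamma(t))\cdot(f\circ\gamma)'(t)$ lies in $\gamma^*J=(t^k)$. Its coefficient of $t^{k-1}$ is $k\,\sigma(x)(c)$, so $\sigma(x)(c)=0$.
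\end{proof}

\subsection{The standard obstruction theory}\label{standard}
The reduced Atiyah class gives a functorial obstruction theory
$$\varphi^{\mathrm{st}}\colon\rph(\sss,\qq)^\vee\to\LL_{X_n},$$
whose amplitude is in general $[-2,0]$ \cite{gillam,kuhn}. Its obstruction classes are the classical ones, up to a sign convention \cite{gillam}. Namely, let $R'\to R$ be a small extension with kernel $J$, let $S_R\subset F\otimes R$ be a deformation of $S\subset F$, and let $\tilde S$ be its preimage in $F\otimes R'$. The obstruction is the class in $\Ext^1(S,Q)\otimes J$ of the extension
\begin{equation}\label{classical}
0\to Q\otimes J\to\tilde S/(S\otimes J)\to S_R\to0.
\end{equation}

\section{Almost perfect obstruction theory}\label{s3}

\subsection{The construction}
The construction below is that of \cite[Sections 3 and 4]{mizyuk}, so it gives the same virtual class. There the local idea is credited to Thomas, and the gluing is modelled on \cite{klt}.

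\begin{theor}\label{apot}
The scheme $X_n$ has a canonical APOT of virtual dimension zero with $\Ob=\extpi3(\qq,\sss)$. Its obstruction classes are the images of the classes \eqref{classical} under the connecting maps
\begin{equation}\label{connecting}
\Ext^1(S,Q)\to\Ext^2(Q,Q)\to\Ext^3(Q,S).
\end{equation}
\end{theor}

\begin{proof}
The sheaves $\sss$ and $\qq$ are flat over $X_n$ and $\pi$ is smooth and proper, so all the complexes below are perfect. We have $\Ext^i(F,Q)=0$ for $i\neq0$, and by Serre duality $\Ext^i(Q,F)=0$ for $i\neq3$. Hence $\rph(F,\qq)=\A$ and $\rph(\qq,F)=\B[-3]$ for vector bundles $\A$ and $\B$. Put
$$P=\rph(\sss,\qq),\qquad H=\rph(\qq,\qq)[1],\qquad G=\rph(\qq,\sss)[2].$$
The universal sequence gives distinguished triangles
$$P\xrightarrow{\alpha}H\to\A[1]\qquad\text{and}\qquad\B[-2]\xrightarrow{\zeta}H\xrightarrow{\beta}G.$$
Restrict to an affine \'etale chart. There $\Ext^2(\B,\A)=\Ext^3(\B,\A)=0$, so $\zeta=\alpha p$ for a unique $p\colon\B[-2]\to P$. Let $E_\bullet$ be a cone of $p$. By definition and by the octahedral axiom, there are distinguished triangles
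\begin{equation}\label{triangles}
P\xrightarrow{\varepsilon}E_\bullet\xrightarrow{\rho}\B[-1]\qquad\text{and}\qquad\A\to E_\bullet\xrightarrow{\gamma}G,\qquad\text{with }\gamma\varepsilon=\beta\alpha.
\end{equation}
By the first triangle the derived fibres of $E_\bullet$ lie in degrees $\geq0$, and by the second they lie in degrees $\leq1$. The first triangle also shows that $h^0(\varepsilon)$ and $h^0(\varepsilon^\vee)$ are bijective and that $h^{-1}(\varepsilon^\vee)$ is surjective. So $\varphi^{\mathrm{st}}\circ\varepsilon^\vee$ is a perfect obstruction theory. By the second triangle, $h^1(\gamma)$ identifies its obstruction sheaf with $h^1(G)=\extpi3(\qq,\sss)$. The relation $\gamma\varepsilon=\beta\alpha$ gives the stated obstruction classes. The virtual dimension is $\dim\Hom(S,Q)-\dim\Ext^3(Q,S)$. It is zero by Serre duality, since $Q\otimes\omega_Y\simeq Q$.

It remains to compare two choices $(E_\bullet,\varepsilon,\gamma)$ and $(E'_\bullet,\varepsilon',\gamma')$ on an affine chart. As $p$ is unique, there is $\eta_0\colon E_\bullet\to E'_\bullet$ with $\eta_0\varepsilon=\varepsilon'$. Then $(\gamma-\gamma'\eta_0)\varepsilon=0$, so $\gamma-\gamma'\eta_0=u\rho$ for some $u\colon\B[-1]\to G$. Since $\B$ is projective and $h^1(\gamma')$ is bijective, $u=\gamma'u'$ for some $u'\colon\B[-1]\to E'_\bullet$. The morphism $\eta=\eta_0+u'\rho$ satisfies $\eta\varepsilon=\varepsilon'$ and $\gamma'\eta=\gamma$. Hence it is bijective on $h^0$ and $h^1$, it is compatible with the maps to the cotangent complex, and it induces the identity of $\Ob$. This proves both the gluing condition and the independence of choices.
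\end{proof}

Since $\Ob$ is the top cohomology sheaf of $G$, it commutes with base change. Grothendieck duality and the flatness of $\qq$ give an isomorphism
\begin{equation}\label{duality}
\Hom(\Ob,\mathcal G)=\Hom(\sss,\qq\otimes\omega_Y\otimes\pi^*\mathcal G),
\end{equation}
natural in the coherent sheaf $\mathcal G$, over any scheme \'etale over $X_n$. In particular,
\begin{equation}\label{fibre}
\Ob(x)^\vee=\Hom(S,Q\otimes\omega_Y).
\end{equation}

\subsection{Locality of the cone}
Let $U_1,\dots,U_k\subset Y$ be Zariski open sets, each with an \'etale map $g_i\colon U_i\to\aff\subset\p^3$ and a trivialization of $F$. Fix $n=n_1+\dots+n_k$. Let $W\subset\prod_iX_{n_i}(U_i)$ be the Zariski open set of tuples $(Q_i)$ with pairwise disjoint supports such that $g_i$ is injective on $\supp Q_i$. Direct sum and pushforward define morphisms
$$X_n\xleftarrow{\ a\ }W\xrightarrow{\ b\ }\prod_iX^0_{n_i}.$$

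\begin{lem}\label{locality}
The morphisms $a$ and $b$ are \'etale. There is an isomorphism $a^*\Ob\simeq b^*(\boxplus_i\Ob)$ which identifies the cones. On fibres it is dual to the evident identification of the spaces \eqref{fibre}.
\end{lem}

\begin{proof}
To deform a quotient $F\to Q$ over an Artin ring is to deform each of the quotients $\widehat F_y\to Q_y$ of the completed stalks, for $y\in\supp Q$. So $a$ and $b$ induce isomorphisms of completed local rings, and they are \'etale.

The \'etale map $g_i\times\mathrm{id}_W$ is a closed immersion on the support of the $i$-th universal quotient, since there it is finite, unramified and injective. It therefore identifies the formal neighbourhood of this support with that of its image. The right side of \eqref{duality} depends only on the formal neighbourhood of $\supp\qq$, and it is additive over disjoint pieces of the support. Yoneda's lemma gives the isomorphism of obstruction sheaves.

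At a point of $W$, the groups in \eqref{connecting} are direct sums, over $y\in\supp Q$, of the corresponding groups over $\widehat\oo_{Y,y}$. The extension \eqref{classical} and the connecting maps commute with completion. The Serre pairing in \eqref{fibre} is a sum of residues at the points $y$, so it is also computed over the rings $\widehat\oo_{Y,y}$. Thus our isomorphism preserves obstruction classes, and (C2) and (C3) apply.
\end{proof}

\section{Continuous cosections and their indices}\label{s4}

\subsection{The index}
Let $X$ carry an APOT of virtual dimension zero, and let $V\to\Ob$ be a presentation of rank $e$.

\begin{definition}
A continuous cosection on an open set $\Omega\subset X$ is a family of linear forms $\sigma(x)\in\Ob(x)^\vee$, for $x\in\Omega$, such that the induced function on $V|_\Omega$ is continuous and vanishes on $|C_V|$.
\end{definition}

Any two presentations factor locally through each other, so this notion does not depend on $V$. By Lemma~\ref{reduction}, algebraic cosections are continuous cosections. So are their locally finite linear combinations with continuous coefficients.

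Suppose that the zero set $Z(\sigma)\subset\Omega$ is compact. Choose a continuous section $s$ of $V|_\Omega$ with
\begin{equation}\label{positive}
\re\sigma(s)>0\quad\text{outside }Z(\sigma).
\end{equation}
For example, take the dual of $\sigma$ under a Hermitian metric. As $\sigma$ vanishes on $|C_V|$, the graph of $s$ meets $|C_V|$ only over $Z(\sigma)$. We define $\ind(\sigma)\in\z$ to be the intersection number of this graph with $C_V$.

Explicitly, let $\tau$ be the tautological section of the pullback of $V$ to $C=|C_V|\cap V|_\Omega$. The section $\tau-s$ has compact zero set, so it pulls the Thom class back to a class in $H_c^{2e}(C,\z)$. We evaluate this class on the Borel--Moore class of $C_V$. The result is unchanged by any homotopy of $s$ during which the intersection stays over a compact set.

\begin{lem}\label{index}
The integer $\ind(\sigma)$ depends neither on $s$ nor on $V$. It has the following properties.
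\begin{enumerate}[\upshape(1)]
\item It is unchanged when $\Omega$ is shrunk to a neighbourhood of $Z(\sigma)$, and it is additive over disjoint open sets.
\item If the zeros of $(1-t)\sigma+t\sigma'$, for $0\leq t\leq1$, lie in one compact set, then $\ind(\sigma)=\ind(\sigma')$.
\item On a product, $\ind(\sigma\boxplus\sigma')=\ind(\sigma)\ind(\sigma')$.
\item If $\Omega=X$ is projective, then $\ind(\sigma)=\deg[X]^{\vir}$.
\end{enumerate}
\end{lem}

\begin{proof}
The sections satisfying \eqref{positive} form a convex set, which gives the independence of $s$. Let $(V',s')$ be a second choice. Locally there is a lift $\lambda\colon V'\to V$, and by (C2) the cycle $C_{V\oplus V'}$ is the pullback of $C_V$ along $(\mathrm{id},\lambda)$. So its intersection with $V\oplus0$ is $C_V$. Thom classes are multiplicative, so $(V\oplus V',(s,0))$ gives the same number as $(V,s)$. Likewise $(V\oplus V',(0,s'))$ gives the same number as $(V',s')$. Both $(s,0)$ and $(0,s')$ satisfy \eqref{positive}, so these numbers agree.

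Property (1) is clear from the definition. For (2) and (3), use Hermitian duals; in (3) the cone and the Thom class are both products. For (4), deform $s$ to zero and use (C1), together with the compatibility of Gysin maps and cycle classes \cite[Section 19.2]{fulton}.
\end{proof}

\subsection{Cosections from twisted derivations}
We return to $X_n$. A \emph{twisted derivation} is a $\CC$-linear map $D\colon F\to F\otimes\omega_Y$ for which there is a section $\xi_D$ of $N=T_Y\otimes\omega_Y$ with
$$D(fv)=fD(v)+v\otimes\xi_D(f)\qquad(f\in\oo_Y,\ v\in F).$$
We allow $D$ to be defined on a Zariski open set, or only on the formal neighbourhood of a finite set. On an affine open set $F$ has an algebraic connection $\nabla$. There every section $\xi$ of $N$ equals $\xi_D$ for $D=\nabla_\xi$.

Let $x=[S\subset F\to Q]$, and suppose that $D$ is defined along $\supp Q$. The composition
$$\sigma_D(x)\colon S\hookrightarrow F\xrightarrow{D}F\otimes\omega_Y\to Q\otimes\omega_Y$$
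is $\oo_Y$-linear, because $v\otimes\xi_D(f)$ maps to zero for $v\in S$. By \eqref{fibre} it is an element of $\Ob(x)^\vee$, and it depends linearly on $D$. If $D$ is defined on a Zariski open set $U$, we extend it $\oo_{X_n}$-linearly and apply the same formula to the universal sequence. By \eqref{duality}, $\sigma_D$ is then an algebraic cosection on $X_n(U)$.

\begin{lem}\label{trace}
If $\sigma_D(x)=0$, then $\xi_D$ vanishes at every point $y\in\supp Q$.
\end{lem}

\begin{proof}
Trivialize $\omega_Y$ near $y$. Then $D$ preserves $S$, so it acts on the nonzero finite-dimensional space $Q_y$. For any function $f$ we have $[D,f]=\xi_D(f)$ on $Q_y$. Taking traces gives $0=\dim Q_y\cdot\xi_D(f)(y)$.
\end{proof}

\subsection{Patching}
Let $U\subset Y$ be open, and let $\theta$ be a continuous section of $N^\vee|_U$ with compact zero set.

\begin{definition}
Let $K\subset U$ be compact. A continuous cosection $\sigma$ on $X_n(U)$ is adapted to $\theta$ off $K$ if, for every point $x=[F\to Q]$ of $X_n(U)$, there is a twisted derivation $D$ along $\supp Q$ with
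$$\sigma(x)=\sigma_D(x)\qquad\text{and}\qquad\re\theta(\xi_D)>0\ \text{ on }\supp Q\setminus K.$$
\end{definition}

No continuity of $D$ in $x$ is required.

\begin{prop}\label{adapted}
\begin{enumerate}[\upshape(1)]
\item The zeros of a cosection adapted off $K$ lie in the compact set $X_n(K)$.
\item If the interior $K^\circ$ contains the zeros of $\theta$, then a cosection adapted off $K$ exists.
\item All cosections adapted to $\theta$, off any compact sets, have the same index.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma~\ref{trace}. If $\sigma$ and $\sigma'$ are adapted off $K$ and $K'$, then their convex combinations are adapted off $K\cup K'$. So (3) follows from (1) and Lemma~\ref{index}(2).

For (2), let $x=[F\to Q]\in X_n(U)$. Choose an affine open set $U'\subset Y$ containing $\supp Q$. On $U'$ choose a twisted derivation $D$ with $\theta(\xi_D)=1$ at each of the finitely many points of $\supp Q\setminus K^\circ$. The set
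$$\{y\in U\cap U' : y\in K^\circ\ \text{ or }\ \re\theta(\xi_D)(y)>0\}$$
is open and contains $\supp Q$. Letting $x$ vary, we obtain such open sets $U_j$ and twisted derivations $D_j$, with the sets $X_n(U_j)$ covering $X_n(U)$. Let $(\rho_j)$ be a partition of unity subordinate to this cover, and put $\sigma=\sum_j\rho_j\sigma_{D_j}$. This is a continuous cosection. At any point $x$ we have $\sigma(x)=\sigma_D(x)$ for $D=\sum_j\rho_j(x)D_j$. This is a convex combination, with constant coefficients, of twisted derivations that all satisfy the required inequality. So $\sigma$ is adapted off $K$.
\end{proof}

We may therefore define
$$\ZZ(U,\theta)\coloneqq\sum_{n\geq0}\ind(\sigma_n)\,q^n\ \in\ 1+q\,\z[[q]],$$
where $\sigma_n$ is any cosection on $X_n(U)$ adapted to $\theta$. By Lemma~\ref{index}(4),
\begin{equation}\label{global}
\ZZ(Y,\theta)=\DT_{Y,F}(q).
\end{equation}
If an open subset $U'\subset U$ contains the zeros of $\theta$, we can take $K\subset U'$ in Proposition~\ref{adapted}. Lemma~\ref{index}(1) then gives
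\begin{equation}\label{excision}
\ZZ(U,\theta)=\ZZ(U',\theta).
\end{equation}

\section{Computation on the local Quot scheme}\label{s5}

In this section $(Y,F)=(\p^3,\oo^r)$ and $U=\aff$. Put $R=\CC[z_1,z_2,z_3]$, and trivialize $\omega_{\aff}$ by $dz_1\wedge dz_2\wedge dz_3$. Choose real numbers $a_1,a_2,a_3,b_1,\dots,b_r$ whose only rational linear relation, up to scale, is $a_1+a_2+a_3=0$. Define two sections of $N^\vee$ and a twisted derivation by
$$\theta_+=\sum_iz_i\,dz_i,\qquad\theta_-=\sum_ia_i\bar z_i\,dz_i,\qquad D=\sum_ia_iz_i\partial_{z_i}+\operatorname{diag}(b_1,\dots,b_r).$$
The section $\theta_\pm$ vanishes only at the origin, transversally and with sign $\pm1$. We put $\ZZ_\pm\coloneqq\ZZ(\aff,\theta_\pm)$. Since $\theta_-(\xi_D)=\sum_ia_i^2|z_i|^2$, the algebraic cosection $\sigma_D$ is adapted to $\theta_-$ off $\{0\}$. We use it to compute $\ZZ_-$.

\begin{lem}\label{zeros}
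The zeros of $\sigma_D$ on $X_n^0(\aff)$ are the submodules $S=I_1\oplus\dots\oplus I_r\subset R^r$ of colength $n$ in which every $I_j$ is a monomial ideal.
\end{lem}

\begin{proof}
The zeros are the submodules with $D(S)\subset S$, and monomial submodules have this property. Conversely, such an $S$ is spanned by eigenvectors of $D$. Put $u=z_1z_2z_3$. By the choice of the $a_i$ and $b_j$, an eigenvector has the form $h(u)\,m\,e_j$, where $m$ is a monomial, $e_j$ is a basis vector of $R^r$, and $h$ is a polynomial with $h(0)\neq0$. By Lemma~\ref{trace}, $R^r/S$ is supported at the origin, so $h(u)$ acts invertibly on it. Hence $h(u)\,m\,e_j\in S$ implies $m\,e_j\in S$.
\end{proof}

The torus $\T=\{t\in(\CC^*)^3:t_1t_2t_3=1\}\times(\CC^*)^r$ acts by scaling the coordinates and the summands of $\oo^r$. It preserves the volume form and commutes with $D$, so $\sigma_D$ is invariant. Let $\T_c\subset\T$ be the maximal compact subgroup.

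\begin{prop}\label{sign}
The index of $\sigma_D$ in a small neighbourhood of any one of its zeros $x$ is $(-1)^{rn}$.
\end{prop}

\begin{proof}
We may assume $n\geq1$. The point $x$ is fixed by $\T$. Let $T_x=\Hom(S,Q)$ be the tangent space, and let $\OO=\Ob(x)$. By \eqref{fibre}, $\OO=T_x^\vee$ as representations of $\T$. By Lemma~\ref{monomial}, $T_x$ has no zero weight and $\dim T_x\equiv rn\pmod2$. So the equivariant Euler classes in the polynomial ring $H^*_{\T_c}(\mathrm{pt})$ satisfy
\begin{equation}\label{euler}
e(\OO)=(-1)^{rn}e(T_x)\neq0.
\end{equation}

The point $x$ has an invariant affine neighbourhood $X$, because $X_n^0$ embeds equivariantly in a Grassmannian. Over $X$ the construction of Theorem~\ref{apot} can be made equivariantly. Indeed, $\T$ is linearly reductive and $X$ is affine, so equivariant morphisms out of a perfect complex are just invariant morphisms. The morphism $\varphi^{\mathrm{st}}$ is invariant by functoriality, and $p$ is invariant by uniqueness.

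We may therefore apply Lemma~\ref{model}. After shrinking, $X$ is the zero scheme of an equivariant map $f\colon M\to\OO$, where $M$ is smooth and affine with $T_xM=T_x$, and the cone is $C_{X/M}\subset X\times\OO$. Extend $\sigma_D$ to an equivariant morphism $M\to\OO^\vee$. Its dual under a $\T_c$-invariant Hermitian metric is a $\T_c$-equivariant map $s\colon M\to\OO$. Using eigenfunctions as coordinates at $x$, identify a neighbourhood of $x$ in $M$ with a closed $\T_c$-invariant ball $\mathbb B\subset T_x$. Take $\mathbb B$ so small that it contains no other zero of $\sigma_D$.

The graphs of $f/t$, for $t\neq0$, extend to a flat family of closed subschemes of $M\times\OO$ whose fibre at $t=0$ is $C_{X/M}$ \cite[Remark 5.1.1]{fulton}. The graph of $s$ over $\partial\mathbb B$ is compact and misses this fibre. So it misses the fibres over all small $t$, and the intersection number with the graph of $s$ over $\mathbb B$ is the same for all these fibres. Hence, for small $t\neq0$, the index equals the degree $\delta$ of the map
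$$f/t-s\colon(\mathbb B,\partial\mathbb B)\to(\OO,\OO\setminus0).$$
This map is $\T_c$-equivariant. It pulls the equivariant Thom class of $\OO$ back to $\delta$ times that of $T_x$. Restricting to the centre of $\mathbb B$ gives $e(\OO)=\delta\,e(T_x)$. By \eqref{euler}, $\delta=(-1)^{rn}$.
\end{proof}

Monomial ideals of finite colength in $R$ correspond to plane partitions. So Lemma~\ref{zeros} and Proposition~\ref{sign} give
\begin{equation}\label{local}
\ZZ_-=\M((-1)^rq)^r.
\end{equation}

\section{Computation in the general case}\label{s6}

\begin{prop}\label{product}
Suppose that $N^\vee$ has a smooth section $\theta$ on $Y$, transverse to the zero section, with $m_+$ positive and $m_-$ negative zeros. Then
$$\DT_{Y,F}(q)=\ZZ_+^{m_+}\,\ZZ_-^{m_-}.$$
\end{prop}

\begin{proof}
Let $y_1,\dots,y_k$ be the zeros, and let $\epsilon_i$ be the sign of $y_i$. On a Zariski neighbourhood $U_i$ of $y_i$, choose a trivialization of $F$ and an \'etale map $g_i\colon U_i\to\aff$ with $g_i(y_i)=0$. The group $GL_6(\mathbb R)$ has two components. So we can modify $\theta$, without changing its zero set, to equal $g_i^*\theta_{\epsilon_i}$ near $y_i$. Choose a small open ball $\Delta\subset\aff$ about the origin, and disjoint neighbourhoods $\Delta_i$ of the $y_i$, such that $g_i$ identifies $(\Delta_i,\theta)$ with $(\Delta,\theta_{\epsilon_i})$. By \eqref{global} and \eqref{excision},
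$$\DT_{Y,F}(q)=\ZZ\Bigl(\coprod_i\Delta_i,\theta\Bigr).$$

The \'etale maps $a$ and $b$ of Lemma~\ref{locality} are injective on the open set $\prod_iX_{n_i}(\Delta_i)\subset W$. They give an identification
$$X_n\Bigl(\coprod_i\Delta_i\Bigr)=\coprod_{n_1+\dots+n_k=n}\ \prod_iX^0_{n_i}(\Delta),$$
which respects the obstruction sheaves, the cones and the forms $\sigma_D(x)$. On each factor $X^0_{n_i}(\Delta)$ choose a cosection adapted to $\theta_{\epsilon_i}$. The external sums of these cosections form a cosection adapted to $\theta$. By Lemma~\ref{index}(1),(3) and \eqref{excision},
$$\ZZ\Bigl(\coprod_i\Delta_i,\theta\Bigr)=\prod_i\ZZ(\Delta,\theta_{\epsilon_i})=\prod_i\ZZ_{\epsilon_i}.$$
This is the stated product.
\end{proof}

\begin{theor}\label{main}
For every smooth projective $3$-fold $Y$ and every locally free sheaf $F$ of rank $r$ on $Y$,
$$\DT_{Y,F}(q)=\M((-1)^rq)^{r\int_Yc_3(T_Y\otimes\omega_Y)}.$$
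\end{theor}

\begin{proof}
Choose a smooth section $\theta$ of $N^\vee$ transverse to the zero section. Its zeros represent the Euler class, so
$$m_--m_+=-\int_Yc_3(N^\vee)=\int_Yc_3(T_Y\otimes\omega_Y).$$
In a ball where $\theta$ does not vanish, we can modify it to create two further transverse zeros of opposite signs. Applying Proposition~\ref{product} to both sections gives $\DT_{Y,F}=\ZZ_+\ZZ_-\DT_{Y,F}$. The series $\DT_{Y,F}$ has constant term $1$, so $\ZZ_+\ZZ_-=1$. Hence $\DT_{Y,F}=\ZZ_-^{\,m_--m_+}$, and \eqref{local} finishes the proof.
\end{proof}

\appendix
\section{Two local lemmas}

The first lemma is the standard local form of a perfect obstruction theory.

\begin{lem}\label{model}
Let a torus act on an affine scheme $X$ with a fixed point $x$. Let $\varphi\colon E^\bullet\to\LL_X$ be an equivariant perfect obstruction theory, and put $\OO=\Ob(x)$. After shrinking $X$ to an invariant affine neighbourhood of $x$, there are an equivariant closed embedding $X\subset M$, with $M$ smooth and affine and $T_xM=T_xX$, and an equivariant map $f\colon M\to\OO$ with zero scheme $X$. Moreover, $\Ob$ is the cokernel of $df\colon T_M|_X\to\OO\otimes\oo_X$, and the cone of this presentation is $C_{X/M}$.
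\end{lem}

\begin{proof}
Invariant functions separate $x$ from any invariant Zariski closed set not containing it. So every invariant Zariski neighbourhood of $x$ contains an invariant affine one, and we shrink freely. Embed $X$ in a representation. Cut the representation down by eigenfunctions that vanish on $X$ and have independent differentials at $x$. This gives $M$ with $T_xM=T_xX$. Let $J$ be the ideal of $X$ in $M$.

Represent $E^\bullet$ by a complex $[E^{-1}\to E^0]$ of equivariant bundles whose differential vanishes at $x$. Near $x$ we then have $E^{-1}\simeq\OO^\vee\otimes\oo_X$. These bundles are projective as equivariant modules, so $\varphi$ is represented by an equivariant chain map to $[J/J^2\to\Omega_M|_X]$. The component $E^0\to\Omega_M|_X$ is bijective at $x$, and hence near $x$. Since $h^0(\varphi)$ is bijective and $h^{-1}(\varphi)$ is surjective, the component $E^{-1}\to J/J^2$ is surjective. Lift it to an equivariant linear map $\OO^\vee\to J$, that is, to a map $f\colon M\to\OO$. By Nakayama's lemma the components of $f$ generate $J$ near $x$. Now $\varphi$ is the obstruction theory of the zero scheme of $f$, whose cone is $C_{X/M}$.
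\end{proof}

\begin{lem}\label{monomial}
In the notation of Section~\ref{s5}, let $S=I_1\oplus\dots\oplus I_r\subset R^r$ be a sum of monomial ideals such that $Q=R^r/S$ has length $n$. Then
\begin{enumerate}[\upshape(1)]
\item $\Hom(S,Q)$ has no nonzero $\T$-invariant vector;
\item $\dim\Hom(S,Q)\equiv rn\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $i\neq j$, the factor $(\CC^*)^r$ acts on $\Hom(I_i,R/I_j)$ with nonzero weight. So it suffices to show that, for $I=I_j$, every homomorphism $\psi\colon I\to R/I$ of multidegree $(k,k,k)$ is zero. Such a $\psi$ sends a monomial $m$ to a scalar multiple of $mu^k$, where $u=z_1z_2z_3$. If $k\geq0$, then $mu^k\in I$ and $\psi=0$.

Suppose that $k<0$ and $\psi\neq0$. Only finitely many monomials $m\in I$ have $\psi(m)\neq0$. Choose one that maximizes $\deg_{z_1}m-\deg_{z_2}m$. By maximality $z_1\psi(m)=\psi(z_1m)=0$, so the monomial $z_1mu^k$ lies in $I$. As $k<0$, the fraction $m/z_2$ is a multiple of this monomial, and so it also lies in $I$. By maximality again, $\psi(m/z_2)=0$. Hence $\psi(m)=z_2\psi(m/z_2)=0$, a contradiction.

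(2) There is an exact sequence
$$0\to\Hom(Q,Q)\to Q^r\to\Hom(S,Q)\to\Ext^1(Q,Q)\to0.$$
With $L=\End_\CC(Q)$, the groups $\Ext^*(Q,Q)$ are computed by the Koszul complex
$$L\to L^3\xrightarrow{d}L^3\to L,\qquad d(\alpha)_k=\sum_{i,j}\sgn(ijk)\,[z_i,\alpha_j].$$
Hence $\dim\Hom(S,Q)=rn+2n^2-\rk d$. The rank of $d$ is that of the symmetric bilinear form
$$(\alpha,\beta)\mapsto\sum_k\tr\bigl(d(\alpha)_k\,\beta_k\bigr)=\sum_{i,j,k}\sgn(ijk)\tr\bigl(z_i[\alpha_j,\beta_k]\bigr)$$
on $L^3$. The module $Q$ is $\z^3$-graded. Say that $\alpha\in L^3$ has degree $w\in\z^3$ if each $\alpha_j$ has degree $w+\deg z_j$. The form pairs degree $w$ only with degree $-w-(1,1,1)$. This involution of $\z^3$ has no fixed point, so the rank is even.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br} S.~V. Beentjes and A.~T. Ricolfi, \emph{Virtual counts on Quot schemes and the higher rank local DT/PT correspondence}, Math. Res. Lett. \textbf{28} (2021), 967--1032.

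\bibitem{behrend} K.~Behrend, \emph{A Pardon algebra for zero-cycles}, arXiv:2604.05534 (2026).

\bibitem{bf97} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{bf08} K.~Behrend and B.~Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2} (2008), 313--345.

\bibitem{cl} H.-L. Chang and J.~Li, \emph{Semi-perfect obstruction theory and Donaldson--Thomas invariants of derived objects}, Comm. Anal. Geom. \textbf{19} (2011), 807--830.

\bibitem{fmr} N.~Fasola, S.~Monavari and A.~T. Ricolfi, \emph{Higher rank K-theoretic Donaldson--Thomas theory of points}, Forum Math. Sigma \textbf{9} (2021), e15.

\bibitem{fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{gillam} W.~D. Gillam, \emph{Deformation of quotients on a product}, arXiv:1103.5482 (2011).

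\bibitem{jt} Y.~Jiang and R.~P. Thomas, \emph{Virtual signed Euler characteristics}, J. Algebraic Geom. \textbf{26} (2017), 379--397.

\bibitem{kl} Y.-H. Kiem and J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050; arXiv:1007.3085.

\bibitem{ks} Y.-H. Kiem and M.~Savvas, \emph{K-theoretic generalized Donaldson--Thomas invariants}, Int. Math. Res. Not. (2022); arXiv:1912.04966.

\bibitem{kt} M.~Kool and R.~P. Thomas, \emph{Stable pairs with descendents on local surfaces I: the vertical component}, Pure Appl. Math. Q. \textbf{13} (2017); arXiv:1605.02576.

\bibitem{kuhn} N.~Kuhn, \emph{The Atiyah class on algebraic stacks}, Forum Math. Sigma \textbf{12} (2024); arXiv:2306.13934.

\bibitem{klt} N.~Kuhn, H.~Liu and F.~Thimm, \emph{The 3-fold K-theoretic DT/PT vertex correspondence holds}, arXiv:2311.15697 (2023).

\bibitem{leep} Y.-P. Lee and R.~Pandharipande, \emph{Algebraic cobordism of bundles on varieties}, J. Eur. Math. Soc. \textbf{14} (2012), 1081--1101.

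\bibitem{lp} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. \textbf{176} (2009), 63--130.

\bibitem{li} J.~Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. \textbf{10} (2006), 2117--2171.

\bibitem{mnop} D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I and II}, Compos. Math. \textbf{142} (2006), 1263--1285 and 1286--1304.

\bibitem{mizyuk} S.~Mizyuk, \emph{Virtual invariants of Quot schemes of points on threefolds}, arXiv:2506.14490 (2025).

\bibitem{ricolfi} A.~T. Ricolfi, \emph{Virtual classes and virtual motives of Quot schemes on threefolds}, Adv. Math. \textbf{369} (2020), 107182.

\bibitem{sign} A.~T. Ricolfi, \emph{A sign that used to annoy me, and still does}, arXiv:2306.08457 (2023).

\bibitem{thomas} R.~P. Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. \textbf{54} (2000), 367--438.

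\end{thebibliography}

\end{document}
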